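\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newcommand\kk{\Bbbk}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\fS{\mathfrak{S}}
\newcommand\cW{\mathcal{W}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cO{\mathcal{O}}
\newcommand\rS{\mathscr{S}}
\newcommand\sI{\mathsf{I}}
\newcommand\sR{\mathsf{R}}
\newcommand\sB{\mathsf{B}}
\newcommand\mg{\mathsf{m}}
\newcommand\spl{\mathsf{s}}
\newcommand\crs{\mathsf{x}}
\newcommand\pw{\mathsf{p}}
\newcommand\qqn[1]{[\![#1]\!]}
\newcommand\Lotimes{\otimes^{\mathbb{L}}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\ch{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
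\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Specht complexes and a Jantzen--Schaper formula]{Specht complexes and a Jantzen--Schaper formula for the Hecke--Clifford superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every partition we attach an explicit bounded complex whose zeroth homology is Mori's Specht module and whose Euler characteristic is a Schur $Q$-function. These complexes make the Hecke--Clifford superalgebra cellular in a derived sense, over every commutative ring and for every invertible parameter. From this we deduce a sum formula of Jantzen--Schaper type for the spin representations of the symmetric groups in odd characteristic. The formula contains a homological correction term. We show that this term vanishes in two explicit ranges and that it cannot be omitted in general.
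\end{abstract}

\maketitle

\section*{Introduction}

Our aim is to give the Hecke--Clifford superalgebra a Specht theory which survives at roots of unity and in positive characteristic, and to extract from it a sum formula for spin representations.

The model is the Iwahori--Hecke algebra. This algebra and the $q$-Schur algebra are cellular in the sense of Graham and Lehrer~\cite{GL}: each has a filtration whose layers are tensor products of a left and a right cell module, and these modules are free of a rank which does not depend on the base ring. One consequence is a construction of the simple modules. Another is the Jantzen--Schaper formula \cite{Jantzen,JM}, one of the few general tools for computing decomposition numbers in every characteristic.

The Hecke--Clifford superalgebra $H^c_n=H^c_n(a;q)$ deforms the Sergeev superalgebra, which governs the spin representations of the symmetric group $\fS_n$. Its simple modules were classified by Brundan and Kleshchev \cite{BK01,BK02} and by Tsuchioka \cite{Tsuchioka}. Mori~\cite{Mori} constructed them again from Specht modules which carry an action of a Clifford superalgebra $\Gamma_\lambda$. When $2aq$ and the $q^2$-integers $\qqn k$ with $k\le n/2$ are invertible, he also obtained a generalized cellular basis, whose cells are indexed by the strict partitions. Li and Shi \cite{LS2} have since constructed graded bases of this kind for certain cyclotomic quiver Hecke--Clifford superalgebras. In general, however, Mori's cells are not flat over the base ring. For example, if $q=1$ then the cell of $(p,p)$ vanishes in characteristic $0$ but not in characteristic $p$. To our knowledge no sum formula for spin representations has been available. General results on their decomposition numbers are scarce, and the conjecture of Leclerc and Thibon \cite{LT} is false as originally stated; see the introduction of \cite{Fayers}.

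We restore flatness by replacing modules with complexes. Let $\rS_n$ be the queer $q$-Schur superalgebra, in the form recalled in Section~\ref{sec:parabolic}. It contains $H^c_n$ as the idempotent subalgebra at the weight $(1^n)$.

\begin{theorem}\label{thm:A}
Let $\kk$ be a commutative ring, $a\in\kk$ and $q\in\kk^\times$. For each partition $\lambda$ of $n$ there is an explicit bounded complex $\Delta(\lambda)$ of projective $\rS_n$-modules, compatible with base change, with the following properties.
\begin{enumerate}
\item $H_0\Delta(\lambda)$ is Mori's Specht module, the Euler characteristic of $\Delta(\lambda)$ is $Q_\lambda$, and all weights of its homology are dominated by $\lambda$.
\item In the derived category of bimodules, $\rS_n$ is an iterated extension of the cells
\[\Delta(\lambda)\Lotimes_{\Gamma^\bullet_\lambda}\Delta(\lambda)^*,\qquad\text{where}\quad\Gamma^\bullet_\lambda=\End^\bullet(\Delta(\lambda))^{\mathrm{op}}.\]
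The same holds for $H^c_n$ after taking the weight $(1^n)$ on both sides.
\item If $\lambda$ is strict, then $\Gamma^\bullet_\lambda$ is quasi-isomorphic to $\Gamma_\lambda$. If $\lambda$ has a repeated part $k$ with $2a\qqn k\in\kk^\times$, then $\Delta(\lambda)$ is contractible.
\end{enumerate}
\end{theorem}

We state the sum formula here for $q=a=1$ and $\kk=\ZZ_p$ with $p$ odd; the general version is Theorem~\ref{thm:sum}. Let $\lambda$ be strict, let $\tau_i$ be the torsion submodule of $H_i\Delta(\lambda)$, and put $V=H_0\Delta(\lambda)/\tau_0$. The weight space $V(1^n)$ is a lattice in a multiple of the irreducible spin representation labelled by $\lambda$. A contravariant form on $V$ defines the Jantzen filtration $\bar V=\bar V^0\supset\bar V^1\supset\cdots$ of $\bar V=V/pV$.

For any partition $\mu$, let $P_\mu$ be the Hall--Littlewood function at $t=-1$, and define integers $b^k_{\mu\rho}$ by
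\begin{equation}\label{eq:b}
\sum_{i=1}^{\ell(\mu)}Q_{(\mu_1,\dots,\mu_i-k,\dots,\mu_{\ell(\mu)})}=\sum_{\rho\colon\text{strict}}b^k_{\mu\rho}\,Q_\rho.
\end{equation}
They are computed by the straightening rule \eqref{eq:straighten}. For $k$ odd and $\mu$ strict they are the usual coefficients for removing a $k$-bar.

\begin{theorem}\label{thm:B}
For every strict partition $\lambda$,
\[\sum_{j>0}\ch\bar V^j=-\sum_{k,\rho}v_p(k)\,2^{\ell(\rho)}\,b^k_{\lambda\rho}\sum_{\mu<\lambda}b^k_{\mu\rho}P_\mu+2\sum_{i\ge0}(-1)^i\ch\tau_i,\]
where $\rho$ runs over strict partitions and $<$ is the lexicographic order on all partitions of $n$. Moreover:
\begin{enumerate}
\item If $\lambda_2<p$, then $\tau_i(1^n)=0$ for all $i$, so the last sum disappears for the Sergeev superalgebra.
\item A simple module does not occur in any $\tau_i$ unless it occurs in the homology of $\Delta(\nu)\otimes\FF_p$ for some non-strict partition $\nu$.
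\item For $\lambda=(p+1,p,p-1)$ the last sum is not zero.
\end{enumerate}
\end{theorem}

Corollary~\ref{cor:spin} rewrites the main term using ordinary spin characters alone. We do not know how to evaluate the correction term in general. Outside the ranges (1) and (2) the formula is therefore weaker than its classical model, and we do not claim a solution of the spin decomposition problem.

Several ingredients have earlier models. Our complexes are queer versions of the bar resolutions of Weyl and Specht modules \cite{AB,SY,DSY}, which in the classical case are exact. The functor which adds a row lifts Jing's vertex operator \cite{Jing}; compare the categorical Bernstein operators in \cite{Gonzalez}. Euler characteristics were used as a substitute for standard characters of $Q(n)$ by Brundan \cite{Brundan}, and standard objects with non-trivial derived endomorphisms appear in Bezrukavnikov's quasi-exceptional sets \cite{Bez}. The idea of deriving a sum formula from Euler characteristics of integral Ext groups is due to Andersen and Kulkarni \cite{AK}. For Verma modules over $\mathfrak q(n)$ in characteristic zero, the Shapovalov determinants were computed by Gorelik \cite{Gorelik}.

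The plan is the following. Section~\ref{sec:parabolic} recalls the category of parabolic supermodules and proves a Mackey formula. In Section~\ref{sec:complex} we define the Specht complexes and bound their weights. Section~\ref{sec:cellular} contains the cell filtration and the two vanishing theorems. Section~\ref{sec:sum} proves the sum formula.

\section{Basics on parabolic supermodules}\label{sec:parabolic}

We fix a commutative ring $\kk$ and elements $a\in\kk$, $q\in\kk^\times$. Put $[k]=1+q+\dots+q^{k-1}$ and $\qqn k=1+q^2+\dots+q^{2k-2}$. All modules are $\ZZ/2\ZZ$-graded, and $\Pi$ changes the grading without changing the action. The symbol $\Hom$ includes maps of both parities, which commute with the action without signs. Complexes are graded homologically and have even differentials. Zero parts of compositions are ignored. We write $<$ for the lexicographic order and $\lhd$ for the dominance order.

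\subsection{The category of parabolic supermodules}

The superalgebra $H^c_n$ is generated by the Iwahori--Hecke algebra $H_n$, in which $(T_i-q)(T_i+1)=0$, and the Clifford superalgebra $C_n$, which has anticommuting odd generators $c_1,\dots,c_n$ of square $a$. The mixed relations are $T_ic_i=c_{i+1}T_i$ and $T_ic_j=c_jT_i$ for $j\ne i,i+1$. Multiplication gives $H^c_n\cong H_n\otimes C_n\cong C_n\otimes H_n$.

For a composition $\lambda$ of $n$ let $H_\lambda\subset H_n$ be the parabolic subalgebra and put $m_\lambda=\sum_{w\in\fS_\lambda}T_w$. Over $\ZZ[a,q^{\pm1}]$, let $\cW$ be the category whose objects are compositions, with
\begin{equation}\label{eq:W}
\cW(\lambda,\mu)=\Hom_{H^c_n}(m_\lambda H^c_n,m_\mu H^c_n)=m_\mu H^c_n\cap H^c_nm_\lambda
\end{equation}
if $|\lambda|=|\mu|=n$, and no non-zero morphisms between different sizes. Over $\kk$ we define $\cW$ by extension of scalars. Thus $\cW(\lambda,\mu)$ is the module $M^c_{\lambda;\mu}$ of \cite[\S6.4]{Mori}, and \eqref{eq:W} remains valid whenever $[2]$ is not a zero-divisor.

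Juxtaposition $\boxtimes$ makes $\cW$ a monoidal supercategory. We describe its morphisms by strands, as for the webs of \cite{BDK}:
\begin{itemize}
\item the merge $\mg_{b,c}\colon(b,c)\to(b+c)$ sends $m_{(b,c)}$ to $m_{(b+c)}$;
\item the split $\spl_{b,c}\colon(b+c)\to(b,c)$ is the inclusion;
\item the crossing $\crs_{b,c}\colon(b,c)\to(c,b)$ is left multiplication by $T_w$, where $w$ moves the first $b$ letters past the last $c$;
\item the dot $\gamma_b\colon(b)\to(b)$ sends $m_{(b)}$ to
\[m_{(b)}(q^{b-1}c_1+\dots+c_b)=(c_1+\dots+q^{b-1}c_b)m_{(b)}.\]
\end{itemize}
The last equality is proved in \cite[\S6.2]{Mori}. We have $\gamma_b^2=a\qqn b$ and $\gamma_0=0$. The dots on the parts of $\lambda$ generate the Clifford superalgebra $\Gamma_\lambda$, which is free of rank $2^{\ell(\lambda)}$.

As for the ordinary $q$-Schur algebra, merges and splits are associative, and crossings are invertible, satisfy the hexagon identities and commute with merges and splits. In particular, rearranged compositions are isomorphic objects. Decomposing $m_{(s+t)}$ along double cosets gives, for $i+j=s+t$,
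\begin{equation}\label{eq:bialg}
\spl_{i,j}\mg_{s,t}=\sum_{\substack{s'+s''=s\\ s'\le i,\ s''\le j}}(\mg_{s',i-s'}\boxtimes\mg_{s'',j-s''})(1\boxtimes\crs_{s'',i-s'}\boxtimes1)(\spl_{s',s''}\boxtimes\spl_{i-s',j-s''}).
\end{equation}
The two expressions for the dot and the relation $T_ic_i=c_{i+1}T_i$ give
\begin{equation}\label{eq:dots}
\gamma_{b+c}\mg_{b,c}=\mg_{b,c}(q^c\gamma_b\boxtimes1+1\boxtimes\gamma_c),\qquad
\crs_{b,c}(\gamma_b\boxtimes1)=(1\boxtimes\gamma_b)\crs_{b,c}.
\end{equation}
A dot on the other strand of a crossing does not slide, and this dictates the left--right conventions below.

We use Mori's basis of circled tableaux \cite[\S6.4]{Mori} in the following form. A \emph{marked matrix} is a matrix $A$ of natural numbers with column sums $\lambda$ and row sums $\mu$, together with marks $\epsilon_{ij}\in\{0,1\}$ such that $\epsilon_{ij}\le A_{ij}$. It defines a morphism $\lambda\to\mu$ in four steps: split each $\lambda_j$ into $A_{1j},A_{2j},\dots$; put a dot on each marked strand; apply $T_w$ for the minimal double coset representative $w$ attached to $A$; merge along the rows. These morphisms form a basis of $\cW(\lambda,\mu)$.

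We still have a basis if some dots are displaced along their strands past crossings. Indeed, $c_{w(i)}T_w-T_wc_i\in\sum_{u<w}T_uC_n$ for the Bruhat order. So a displacement changes a basis element, up to sign, by basis elements belonging to smaller double cosets.

\subsection{Induction and restriction}

A \emph{module} is a linear functor $F$ from $\cW$ to $\kk$-supermodules, and $F(\mu)$ is its weight space at $\mu$. Modules supported in size $n$ are the same as modules over
\[\rS_n=\bigoplus_{|\lambda|=|\mu|=n}\cW(\lambda,\mu),\]
which is Morita equivalent to the queer $q$-Schur superalgebra $\rS^c_{n,n}$ of \cite{Mori}. The weight space $F(1^n)$ is a module over $\cW(1^n,1^n)=H^c_n$. Put $M_\lambda=\cW(\lambda,-)$, so that $M_\lambda(1^n)=H^c_nm_\lambda$ is the parabolic supermodule.

A complex is \emph{finite} if it is bounded and each term is a finite direct sum of modules $M_\lambda$ and $\Pi M_\lambda$. An acyclic finite complex is contractible. We say that a complex is \emph{built from} a list of complexes if, up to homotopy equivalence and parity shifts, it is an iterated extension of the members of the list.

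The rule $T_i\mapsto T_{n-i}$, $c_i\mapsto c_{n+1-i}$ defines an anti-involution $*$ of $H^c_n$, with no Koszul sign. It sends $m_\lambda$ to $m_{\lambda^{\mathrm{rev}}}$, so it induces an anti-involution of $\rS_n$. A left module $F$ thus gives a right module $F^*$, and $M_\lambda^*\otimes_{\rS_n}F\cong F(\lambda)$.

For a composition $\nu$ and an integer $K\ge0$ define
\[(\sR_\nu F)(\rho)=F(\rho,\nu),\qquad(\sI_KF)(\mu)=\cW((-,K),\mu)\otimes_{\cW}F.\]
So $(\sI_KF)(\mu)$ is spanned by elements $x\otimes y$ with $x\colon(\rho,K)\to\mu$ and $y\in F(\rho)$, and $\sI_KM_\lambda=M_{(\lambda,K)}$.

Let $0\le\beta_j\le\lambda_j$ with $|\beta|=m$, and let $\epsilon$ mark some non-zero entries of $\beta$. Let $v_{\beta,\epsilon}\colon\lambda\to(\lambda-\beta,m)$ be the basis element which splits $\beta_j$ off the right of $\lambda_j$, dots the marked strands, carries them all to the far right and merges them.

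\begin{lemma}\label{lem:res}
The maps $x\mapsto(x\boxtimes1_m)v_{\beta,\epsilon}$ give an isomorphism $\bigoplus_{\beta,\epsilon}\Pi^{|\epsilon|}M_{\lambda-\beta}\cong\sR_mM_\lambda$. Hence $\sR_\nu$ and $\sI_K$ preserve finite complexes.
\end{lemma}
\begin{proof}
Let $x$ be the basis element of a marked matrix, and slide its splits back through the crossings of $v_{\beta,\epsilon}$. Up to sign and displacement of dots, we obtain the basis element of the matrix with the additional last row $(\beta,\epsilon)$. Every marked matrix arises once in this way.
\end{proof}

For $\epsilon\in\{0,1\}$ with $\epsilon\le j$, put
\[u^\epsilon_{l,i,j}=(1_i\boxtimes\mg_{l,j})(\crs_{l,i}\boxtimes\gamma_j^\epsilon)(1_l\boxtimes\spl_{i,j})\colon(l,i+j)\to(i,l+j).\]

\begin{lemma}\label{lem:mackey}
There is an isomorphism, natural in the module $G$,
\[\bigoplus_{0\le j\le\min(K,m)}\ \bigoplus_{0\le\epsilon\le\min(j,1)}\Pi^\epsilon\,\sI_{K-j}\sR_{m-j}G\ \cong\ \sR_m\sI_KG.\]
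With $i=K-j$ and $l=m-j$, it sends $x\otimes y$, for $x\colon(\rho,i)\to\mu$ and $y\in G(\rho,l)$, to
\[\langle x,y\rangle_{j,\epsilon}=(-1)^{\epsilon|y|}(x\boxtimes1_m)(1_\rho\boxtimes u^\epsilon_{l,i,j})\otimes y.\]
\end{lemma}
\begin{proof}
The sign makes the map balanced over $\cW$. Both sides preserve direct sums and cokernels, so we may take $G=M_\lambda$. Since crossings commute with merges,
\[(1\boxtimes u^\epsilon_{l,i,j})(v_{\beta,\eta}\boxtimes1_K)=\pm v_{(\beta,j),(\eta,\epsilon)}\qquad\text{for }|\beta|=l.\]
By Lemma~\ref{lem:res}, the map therefore matches free generators of the two sides.
\end{proof}

\section{Specht complexes}\label{sec:complex}

\subsection{Adding a row}

\begin{definition}
Let $k\ge0$ and let $F$ be a finite complex. The complex $\sB_kF$ is the total complex of the double complex whose $r$-th column is
\[\bigoplus_{\nu=(\nu_1,\dots,\nu_r),\ \nu_i>0}\sI_{k+|\nu|}\sR_\nu F.\]
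Its horizontal differential is $\sum_{i=0}^{r-1}(-1)^id_i$. For $i\ge1$ the map $d_i$ merges $\nu_i$ and $\nu_{i+1}$. For $y\in F(\rho,\nu)$ we put
\[d_0(x\otimes y)=x(1_\rho\boxtimes\mg_{\nu_1,\,k+|\nu|-\nu_1})\otimes y,\]
where on the right $y$ is regarded as an element of weight $(\rho,\nu_1)$ in $\sR_{(\nu_2,\dots,\nu_r)}F$. The \emph{Specht complex} of a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$ is
\[\Delta(\lambda)=\sB_{\lambda_1}\sB_{\lambda_2}\cdots\sB_{\lambda_\ell}M_\varnothing.\]
\end{definition}

The differential squares to zero because merges are associative. The functor $\sB_k$ preserves finite complexes, homotopy equivalences and degreewise split exact sequences. It commutes with base change, and $\sB_0M_\varnothing=M_\varnothing$.

\subsection{Restriction of the complexes}

\begin{lemma}\label{lem:U}
Let $k,m\ge1$. There are degreewise split subcomplexes $U^0\subset U\subset\sR_m\sB_kF$ such that
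\[U^0\cong\sB_k\sR_mF,\qquad(\sR_m\sB_kF)/U\cong\Pi(U/U^0).\]
If $m=1$, then $U/U^0\cong\sB_{k-1}F$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mackey}, the complex $\sR_m\sB_kF$ is spanned by the elements $\langle x,y\rangle_{j,\epsilon}$ with $x\colon(\rho,i)\to\mu$ and $y\in F(\rho,l,\nu)$, where
\[i+j=k+|\nu|,\qquad l+j=m.\]
Let $U$ be the sum of the terms with $\epsilon=0$, and $U^0$ the sum of those with $j=0$. By naturality, $d_1,d_2,\dots$ and the differential of $F$ act on $y$ alone. It remains to compute $d_0$.

Insert \eqref{eq:bialg} into the definition of $u^0$ and move the merges through the crossings. For $s+t=i+j$ this gives
\begin{equation}\label{eq:u}
u^0_{l,i,j}(1_l\boxtimes\mg_{s,t})=\sum(\mg_{s',i-s'}\boxtimes1_m)(1_{s'}\boxtimes u^0_{l+s'',\,i-s',\,j-s''})(u^0_{l,s',s''}\boxtimes1_t),
\end{equation}
where the sum is over $s'+s''=s$ with $s'\le i$ and $s''\le j$. Taking $s=\nu_1$, we get
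\begin{equation}\label{eq:d0}
d_0\langle x,y\rangle_{j,0}=\sum\bigl\langle x(1_\rho\boxtimes\mg_{s',i-s'}),\ (1_\rho\boxtimes u^0_{l,s',s''}\boxtimes1)y\bigr\rangle_{j-s'',0}.
\end{equation}
Thus $U$ and $U^0$ are subcomplexes.

Now replace $u^0_{l,i,j}$ by $u^1_{l,i,j}$ in \eqref{eq:u}. By \eqref{eq:dots}, each summand splits into two terms. In the first the dot lies on the strand $j-s''$, with coefficient $1$. This replaces the middle $u^0$ by $u^1$, and the term is absent if $s''=j$. In the second the dot lies on the strand $s''$. It slides back through $\crs_{s'',i-s'}$ and replaces the last $u^0$ by $q^{j-s''}u^1$. That factor acts on $y$, so the second term lies in $U$. Hence modulo $U$ the differential of $\langle x,y\rangle_{j,1}$ is given by \eqref{eq:d0} with the terms $s''=j$ omitted. This is the differential of $U/U^0$.

Finally, the term of \eqref{eq:d0} which preserves $j$ has $s''=0$, and $u^0_{l,s,0}=\crs_{l,s}$. Identify $F(\rho,l,\nu)$ with $F(\rho,\nu,l)$ by the crossing. By the hexagon identity this term becomes the map $d_0$ of $\sB_{k-j}\sR_lF$, and the other $d_i$ are unchanged. The cases $j=0$ and $j=m=1$ give the two remaining isomorphisms.
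\end{proof}

The next lemma is the main computation. Its last term is what distinguishes the queer case from the ordinary one.

\begin{lemma}\label{lem:key}
Let $k\ge1$, and let $F$ be a finite complex such that $\sR_lF$ is acyclic for all $l>k$.
\begin{enumerate}
\item $\sR_m\sB_kF$ is acyclic for all $m>k$.
\item The elements $1\otimes y$ and $(-1)^{|y|}(1\boxtimes\gamma_k)\otimes y$ span a subcomplex $F\oplus\Pi F$ of $\sR_k\sB_kF$. The quotient is homotopy equivalent to $\Pi\sB_k\sR_kF[1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m\ge k$. By \eqref{eq:d0} the differential does not increase $i$, so we may filter $U$ by $i$. On the associated graded complex only the term $s'=0$ remains. It merges $l$ with $\nu_1$, and it is present exactly when $l+\nu_1\le m$. Put $t=m-k+i$, so that $l+|\nu|=t$, and let
\[\tilde E_t=\bigoplus_{l\ge0,\ l+|\nu|=t}\sR_{(l,\nu)}F\]
be the total complex for the alternating sum of all merges of adjacent entries of $(l,\nu)$. The $i$-th graded piece of $U$ is $\sI_iE_t$, where $E_t$ is the quotient of $\tilde E_t$ by the terms with $l>m$.

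The terms with $l>m$ are acyclic by assumption. If $t>0$, the first merge maps the terms with $l=0$ isomorphically onto those with $l>0$, so $\tilde E_t$ is the cone of an isomorphism. In this case $E_t$ is an acyclic finite complex, and $\sI_iE_t$ is contractible. The case $t=0$ occurs only for $m=k$ and $i=0$, where the graded piece is $F$.

If $m>k$, it follows that $U$ is acyclic. So is $U^0\cong\sB_k\sR_mF$, and Lemma~\ref{lem:U} gives (1). If $m=k$, the terms with $i=0$ form the subcomplex $F\oplus\Pi F$, and $U/F$ is acyclic. The quotient in (2) is then homotopy equivalent to $\Pi\bigl(U/(F\oplus U^0)\bigr)$, and hence to $\Pi U^0[1]$.
\end{proof}

\subsection{Weights of Specht complexes}

We say that a finite complex $F$ of size $|\lambda|$ is \emph{bounded by} a partition $\lambda$ if $F(\mu)$ is acyclic for every partition $\mu>\lambda$.

\begin{lemma}\label{lem:bounded}
Let $F$ be bounded by $\lambda$, let $k\ge\max(\lambda_1,1)$, and let $b$ be the multiplicity of $k$ in $\lambda$. Then $\sB_kF$ is bounded by $(k,\lambda)$, and $(\sB_kF)(k,\lambda)$ is built from two copies of $F(\lambda)[i]$ for each $0\le i\le b$.
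\end{lemma}
\begin{proof}
Lemma~\ref{lem:key} applies. By its first part we need only consider partitions $(k,\mu)$ with $\mu\ge\lambda$. By its second part, the weight space at $(k,\mu)$ is built from $F(\mu)$, $F(\mu)$ and $(\sB_k\sR_kF)(\mu)[1]$. If $b=0$, then $\sR_kF$ is acyclic and we are done. Otherwise write $\lambda=(k,\lambda^-)$. Then $\sR_kF$ is bounded by $\lambda^-$ and $(\sR_kF)(\lambda^-)\cong F(\lambda)$, so both statements follow by induction on $b$.
\end{proof}

Mori's Specht module is the quotient of $M_\lambda$ by the morphisms which factor through a partition $\mu\rhd\lambda$. Its weight spaces are the modules $S^c_{\lambda;\mu}$ of \cite[\S6.5]{Mori}.

\begin{theorem}\label{thm:weights}
Let $\lambda$ and $\mu$ be partitions of $n$.
\begin{enumerate}
\item $\Delta(\lambda)$ lies in degrees $\ge0$. Its term of degree $0$ is isomorphic to $M_\lambda$, and its other terms are sums of $M_\kappa$ and $\Pi M_\kappa$ with $\kappa\rhd\lambda$.
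\item $\Delta(\mu)^*\otimes_{\rS_n}\Delta(\lambda)$ is acyclic unless $\mu=\lambda$.
\item $\Delta(\lambda)(\mu)$ and $\Hom^\bullet(\Delta(\mu),\Delta(\lambda))$ are acyclic unless $\mu\unlhd\lambda$.
\item $H_0\Delta(\lambda)$ is Mori's Specht module.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:res}, the module $\sI_{k+|\nu|}\sR_\nu M_\kappa$ is a sum of parity shifts of modules $M_{(k+|\beta|,\kappa-\beta)}$ with $|\beta|=|\nu|$. So each step moves boxes to an earlier row, and at least one box moves if $\nu\ne\varnothing$. This raises a composition strictly in the dominance order, and sorting does not lower it. This proves (1).

By Lemma~\ref{lem:bounded}, $\Delta(\lambda)$ is bounded by $\lambda$. Together with (1) this gives (2) for $\mu>\lambda$. The case $\mu<\lambda$ follows by applying $*$.

We prove (3) by descending induction on $\mu$. Suppose that $\mu\unlhd\lambda$ fails. Then it fails for every $\kappa\rhd\mu$, so $\Delta(\lambda)(\kappa)$ is acyclic for these $\kappa$. By (1), both complexes in (3) are then quasi-isomorphic to the complex in (2).

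By (1), the image of the differential in $M_\lambda$ is generated by vectors of weights $\kappa\rhd\lambda$. By (3), it contains all such vectors. This is (4).
\end{proof}

\section{Derived cellular structure on the Hecke--Clifford superalgebra}\label{sec:cellular}

\subsection{The cell superalgebras}

Put $\Gamma^\bullet_\lambda=\End^\bullet(\Delta(\lambda))^{\mathrm{op}}$. Let $X$ be a complex such that $X(\kappa)$ is acyclic for all $\kappa\rhd\lambda$. By Theorem~\ref{thm:weights}(1) there are natural quasi-isomorphisms
\begin{equation}\label{eq:top}
\Hom^\bullet(\Delta(\lambda),X)\longrightarrow X(\lambda)\longrightarrow\Delta(\lambda)^*\otimes_{\rS_n}X.
\end{equation}
In particular $\Gamma^\bullet_\lambda\simeq\Delta(\lambda)(\lambda)$, and $H_0\Gamma^\bullet_\lambda$ is the superalgebra $S^c_{\lambda;\lambda}$.

\begin{proposition}\label{prop:gamma}
Let $b_k$ be the multiplicity of $k$ in $\lambda$.
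\begin{enumerate}
\item $\Gamma^\bullet_\lambda$ is homotopy equivalent over $\kk$ to a complex of free modules with Poincar\'e polynomial $2^{\ell(\lambda)}\prod_k\prod_{i=1}^{b_k}(1+t+\dots+t^{i-1})$.
\item $H_0\Gamma^\bullet_\lambda$ is a quotient of $\Gamma_\lambda$. If $\lambda$ is strict, it equals $\Gamma_\lambda$ and there is no other homology.
\item If $b_k\ge2$ and $2a\qqn k\in\kk^\times$ for some $k$, then $\Delta(\lambda)$ is contractible.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) follows from Lemma~\ref{lem:bounded}. For (2), apply Lemma~\ref{lem:key}(2) to one row at a time. The quotient there has no homology in degree $0$, so the products of dots span $H_0$. If $\lambda$ is strict, the quotient is acyclic at every step, so these products form a basis of the whole homology.

For (3), consider the crossing of two adjacent parts equal to $k$. In the ordinary $q$-Schur algebra, every endomorphism of $\lambda$ is a scalar modulo those which factor through higher partitions \cite[\S5.6]{Mori}. So this crossing is central and invertible in $H_0\Gamma^\bullet_\lambda$. By \eqref{eq:dots}, the dots $\gamma$ and $\gamma'$ on the two parts become equal there. Since $(\gamma-\gamma')^2=2a\qqn k$, we get $H_0\Gamma^\bullet_\lambda=0$. Thus the identity of $\Delta(\lambda)$ is null-homotopic.
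\end{proof}

\subsection{The cell filtration}

Let $\lambda^1>\lambda^2>\dots>\lambda^r$ be the partitions of $n$.

\begin{theorem}\label{thm:cell}
For a complex $X$ of $\rS_n$-modules there are complexes $X=X_0,X_1,\dots,X_r$ with $X_r$ acyclic, dg $\Gamma^\bullet_{\lambda^i}$-modules $N_i$, and triangles
\[\Delta(\lambda^i)\Lotimes_{\Gamma^\bullet_{\lambda^i}}N_i\longrightarrow X_{i-1}\longrightarrow X_i,\]
all functorial in $X$. As a complex, $N_i$ is naturally quasi-isomorphic to $\Delta(\lambda^i)^*\otimes_{\rS_n}X$. If $X$ is a finitely generated projective module, then $N_i$ is perfect over $\Gamma^\bullet_{\lambda^i}$.
\end{theorem}
\begin{proof}
Put $N_i=\Hom^\bullet(\Delta(\lambda^i),X_{i-1})$, and let $X_i$ be the cone of the evaluation map. We form the derived tensor product by the bar construction, so that all of this is functorial at the level of complexes.

The evaluation map becomes a quasi-isomorphism under $\Hom^\bullet(\Delta(\lambda^i),-)$. For $j<i$, the functor $\Hom^\bullet(\Delta(\lambda^j),-)$ kills its source by Theorem~\ref{thm:weights}(3). Hence $\Hom^\bullet(\Delta(\lambda^j),X_i)$ is acyclic for all $j\le i$. By \eqref{eq:top} and induction on $j$, so is $X_i(\lambda^j)$. In particular $X_r$ is acyclic.

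By \eqref{eq:top} again, $N_i\simeq\Delta(\lambda^i)^*\otimes X_{i-1}$. The functor $\Delta(\lambda^i)^*\otimes-$ kills the earlier cells by Theorem~\ref{thm:weights}(2), so this is quasi-isomorphic to $\Delta(\lambda^i)^*\otimes X$.

Let $\mathcal T_i$ be the thick subcategory generated by the $\Delta(\lambda^j)$ with $j\ge i$ and their parity shifts. By Theorem~\ref{thm:weights}(1), a finitely generated projective module lies in $\mathcal T_1$. The $i$-th cone construction kills $\Delta(\lambda^i)$ and fixes $\Delta(\lambda^j)$ for $j>i$, so it maps $\mathcal T_i$ to $\mathcal T_{i+1}$. The functor $\Hom^\bullet(\Delta(\lambda^i),-)$ sends these generators to $\Gamma^\bullet_{\lambda^i}$ and to $0$ respectively. Hence $N_i$ is perfect.
\end{proof}

Taking $X=\rS_n$ with its right action, we obtain Theorem~\ref{thm:A}(2). There $N_i$ serves as the model of $\Delta(\lambda^i)^*$ on which $\Gamma^\bullet_{\lambda^i}$ acts. The rest of Theorem~\ref{thm:A} is contained in Theorem~\ref{thm:weights}, Proposition~\ref{prop:gamma} and Lemma~\ref{lem:euler} below.

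\subsection{Vanishing of homology}

We give one criterion for the rows and one for the columns of the decomposition matrix. Let $g_\lambda$ be the number of standard shifted tableaux of shape $\lambda$.

\begin{theorem}\label{thm:rows}
Let $\lambda$ be strict. Then $\sR_1\Delta(\lambda)$ is built from two copies of $\Delta(\mu)$ for each partition $\mu$, strict or not, obtained by removing a box from $\lambda$. If $2a\qqn k\in\kk^\times$ for $1\le k\le\lambda_2$, then $\Delta(\lambda)(1^n)$ is a resolution of a free $\kk$-module of rank $2^ng_\lambda$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:U}, $\sR_1\sB_kF$ is built from $\sB_k\sR_1F$ and two copies of $\sB_{k-1}F$. Applying this to each row gives the first statement. If $\mu$ is not strict, its repeated part is at most $\lambda_2$, so under our assumption $\Delta(\mu)$ is contractible. The second statement follows by induction on $n$.
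\end{proof}

Now let $\kk$ be a field. A Clifford superalgebra has a unique simple supermodule up to parity \cite[\S6.1]{Mori}. By Proposition~\ref{prop:gamma}(2), a simple $\rS_n$-module $L$ is therefore determined up to parity by its highest weight. In particular $L$ is isomorphic, up to parity, to its dual $\Hom_\kk(L^*,\kk)$. We ignore parity when speaking of composition factors.

\begin{theorem}\label{thm:columns}
Suppose that a simple module $L$ does not occur in $H_*\Delta(\nu)$ for any non-strict partition $\nu$. Then $L$ does not occur in $H_i\Delta(\lambda)$ for any $\lambda$ and any $i>0$.
\end{theorem}

The assumption holds, for instance, if $2a\ne0$ and every non-strict partition which dominates the highest weight of $L$ has a repeated part $k$ with $\qqn k\neq0$. The proof doubles the top degree by means of the duality, an idea used by Mazorchuk and Ovsienko \cite{MO} for stratified algebras.

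\begin{proof}
Let $\rS_ne$ be the projective cover of $L$. Apply Theorem~\ref{thm:cell} to $X=\rS_ne$ and multiply by $e$. We obtain triangles $Z_i\to eX_{i-1}\to eX_i$, where $Z_i=Y_i\Lotimes N_i$ and $Y_i=e\Delta(\lambda^i)$. The complex $Y_i$ has homology exactly in the degrees in which $L$ occurs in $H_*\Delta(\lambda^i)$. Since $L$ is self-dual, the same is true of $N_i\simeq e^*\Delta(\lambda^i)$. If there are no such degrees, $Z_i$ is acyclic. Otherwise $\lambda^i$ is strict; let $h_i$ be the largest such degree.

We claim that the top homology of $Z_i$ lies in degree exactly $2h_i$. We may replace $\Gamma^\bullet_{\lambda^i}$ by $\Gamma=\Gamma_{\lambda^i}$, and $N_i$ by a bounded complex of projective $\Gamma$-modules whose differential has image in the radical. The coefficient of the product of all generators is a Frobenius form on $\Gamma$, so projective modules are injective. Thus the top differential of $N_i$ is not injective, and the top term $N$ lies in degree $h_i$. Truncate $Y_i$ above degree $h_i$. Then $Z_i$ has no terms above degree $2h_i$, and $\operatorname{soc}(H_{h_i}Y_i)\otimes_\Gamma N$ consists of cycles. This space is non-zero, because $N$ is a non-zero projective module and $\Gamma$ has one simple module up to parity. The claim follows.

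Suppose that $h=\max h_i$ is positive, and let $i$ be the first index with $h_i=h$. The complex $eX_0$ lies in degree $0$, and the earlier $Z_j$ have homology in degrees at most $2h-2$. Hence $H_{2h}(eX_{i-1})=0$. The complex $eX_i$ is an iterated extension of the later $Z_j$, so $H_{2h+1}(eX_i)=0$. The long exact sequence gives $H_{2h}(Z_i)=0$, a contradiction.
\end{proof}

\section{The sum formula}\label{sec:sum}

\subsection{Euler characteristics}

We put $\ch F=\sum_\mu(\operatorname{rank}F(\mu))x^\mu$, summed over all finitely supported sequences $\mu$ of natural numbers. For torsion modules over a discrete valuation ring we use the length in place of the rank. For a complex we take the alternating sum over its homology.

Let $h_k$ and $\pw_k$ be the complete and the power sum symmetric functions. For a finite sequence $\alpha$ of integers put
\[Q'_\alpha=\prod_{i<j}\frac{1-R_{ij}}{1+R_{ij}}\,h_\alpha,\]
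where the $R_{ij}$ are the raising operators. Let $Q_\alpha$ be the image of $Q'_\alpha$ under the ring homomorphism which sends $\sum h_kz^k$ to $\prod_i(1+x_iz)/(1-x_iz)$. We use the following facts from \cite[Ch.~III, \S\S2, 4, 8]{Macdonald}. For partitions $\lambda$, the $Q'_\lambda$ form the basis dual to the $P_\lambda=P_\lambda(x;-1)$ for the Hall inner product. The function $Q_\lambda$ equals $2^{\ell(\lambda)}P_\lambda$ if $\lambda$ is strict, and is zero otherwise. Finally
\begin{equation}\label{eq:cauchy}
\Omega:=\prod_{i,j}\frac{1+x_iy_j}{1-x_iy_j}=\sum_{\rho\colon\text{strict}}2^{\ell(\rho)}P_\rho(x)P_\rho(y).
\end{equation}
General sequences are straightened by the Clifford relations \cite{Jing}
\begin{equation}\label{eq:straighten}
\begin{gathered}
Q_{(\alpha,b,c,\beta)}+Q_{(\alpha,c,b,\beta)}=2(-1)^b\delta_{b+c,0}\,Q_{(\alpha,\beta)},\\
Q_{(\alpha,0)}=Q_\alpha,\qquad Q_{(\alpha,c)}=0\quad\text{for }c<0.
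\end{gathered}
\end{equation}

Decompose the terms of $\Delta(\lambda)$ by Lemma~\ref{lem:res}. For a partition $\kappa$, let $n_{\lambda\kappa}$ be the alternating number of summands indexed by rearrangements of $\kappa$.

\begin{lemma}\label{lem:euler}
We have $\sum_\kappa n_{\lambda\kappa}h_\kappa=Q'_\lambda$. Hence the Euler characteristic of $\Delta(\lambda)$ is $Q_\lambda$, and the coefficient of $P_\lambda$ in a symmetric function $f$ is $\sum_\kappa n_{\lambda\kappa}[x^\kappa]f$.
\end{lemma}
\begin{proof}
Let $D_j$ lower the $j$-th part by one. By Lemma~\ref{lem:res}, the series $\sum_sz^s\sR_s$ acts on the symbols $h_\kappa$ as $\prod_j(1+zD_j)/(1-zD_j)$. The series $\sum_\nu(-1)^{\ell(\nu)}z^{|\nu|}\sR_\nu$ is its inverse. So $\sB_k$ sends $h_\kappa$ to $\prod_{j>1}\frac{1-R_{1j}}{1+R_{1j}}h_{(k,\kappa)}$, and the first formula follows by induction. Counting marked matrices gives $\ch M_\kappa=\prod_iQ_{(\kappa_i)}$, which yields the Euler characteristic. The last statement is the duality of $Q'_\lambda$ and $P_\lambda$.
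\end{proof}

\begin{lemma}\label{lem:bars}
For strict $\rho$ we have $\pw_kP_\rho=\sum_\mu b^k_{\mu\rho}P_\mu$, with $b^k_{\mu\rho}$ as in \eqref{eq:b}. A non-strict partition $\mu$ occurs only if $k$ is even and $\mu=\rho\cup(k/2,k/2)$.
\end{lemma}
\begin{proof}
The adjoint of multiplication by $\pw_k$ is the derivation $h_m\mapsto h_{m-k}$. So the coefficient of $P_\mu$ in $\pw_kP_\rho$ is that of $Q'_\rho$ in $\sum_iQ'_{(\dots,\mu_i-k,\dots)}$. Passing from $Q'$ to $Q$ kills the non-strict basis elements and keeps the strict ones independent, which proves the formula.

Suppose that $\mu$ has two adjacent parts equal to $j$. By \eqref{eq:straighten}, the terms of \eqref{eq:b} which change neither of them vanish. The other two add up to $2(-1)^j\delta_{k,2j}Q_{\mu\setminus(j,j)}$.
\end{proof}

\subsection{Identification of the ideal of projective morphisms}

From now on the base ring is a discrete valuation ring $\cO$, with valuation $v$, uniformizer $\pi$ and residue field $\FF$. We assume:
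\begin{itemize}
\item[(H)] $2a[2]\in\cO^\times$, $[n]!\ne0$, and $H=H^c_n$ has a trace $\operatorname{tr}\colon H\to\cO$ for which the pairing $\operatorname{tr}(hh')$ is symmetric and perfect.
\end{itemize}
This holds for $\cO=\ZZ_p$ with $p$ odd, $q=1$ and $a=\pm1$, where $\operatorname{tr}$ is the coefficient of the identity. For $q\ne1$, symmetrizing forms were constructed by Li and Shi \cite{LS1}; their condition excludes the roots of unity of even order.

Let $\cJ(\kappa,\rho)=m_\rho Hm_\kappa$. This is the ideal of $\cW$ consisting of the morphisms which factor through sums of copies of $(1^n)$.

\begin{lemma}\label{lem:duality}
$\cJ(\kappa,\rho)$ is the $\cO$-dual of $\cW(\rho,\kappa)$, naturally in $\kappa$ and $\rho$.
\end{lemma}
\begin{proof}
Pair $m_\rho hm_\kappa$ with $z\in m_\kappa H\cap Hm_\rho$ by $\operatorname{tr}(hz)$. This is well defined, since $\operatorname{tr}(m_\rho hm_\kappa z)$ is $\operatorname{tr}(hz)$ times the non-zero scalar $\prod[\rho_i]!\prod[\kappa_i]!$. The submodule $m_\kappa H\cap Hm_\rho$ is pure in $H$, so every linear form on it arises in this way. Taking $z=m_\kappa h'm_\rho$ for all $h'$ shows that only $0$ gives the zero form.

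Let $f=f_0m_\rho=m_{\rho'}f_1$ be a morphism $\rho\to\rho'$. Then $f\circ(m_\rho hm_\kappa)=m_{\rho'}f_1hm_\kappa$, and $z\circ f=zf_1$ for $z\colon\rho'\to\kappa$. So naturality in $\rho$ is the identity $\operatorname{tr}(f_1hz)=\operatorname{tr}(hzf_1)$. The other variable is treated in the same way.
\end{proof}

\begin{lemma}\label{lem:stable}
The length of $\cW(\kappa,\rho)/\cJ(\kappa,\rho)$ is the coefficient of $x^\kappa y^\rho$ in
\[\Omega\cdot\sum_{k=1}^nv([k])\,\pw_k(x)\,\pw_k(y).\]
\end{lemma}
\begin{proof}
Mori's computation \cite[\S6.2]{Mori} shows that, for a product $c$ of $r$ distinct Clifford generators, $m_{(k)}c\,m_{(k)}$ is $\pm(a(q-1)/[2])^{\lfloor r/2\rfloor}$ times $[k]!\,m_{(k)}$ if $r$ is even, and the same scalar times $[k-1]!\,\gamma_k(m_{(k)})$ if $r$ is odd. As $[2]$ is a unit, we get
\[\cJ((k),(k))=[k]!\,\cO\oplus[k-1]!\,\cO\gamma_k.\]
In general $m_\rho Hm_\kappa=\sum_wm_\rho T_wC_nm_\kappa$, summed over the minimal double coset representatives. Let $A$ be the matrix of $w$, and let $\nu$ list its entries column by column. We can write $m_\rho T_w=(\sum_dT_d)T_wm_\nu$ and $m_\kappa=m_\nu(\sum_{d'}T_{d'})$ with sums over minimal coset representatives. Thus the summand for $w$ is obtained from $m_\nu C_nm_\nu$ by composing with the splits, crossings and merges attached to $A$. Hence $\cJ(\kappa,\rho)$ is spanned by the basis elements $(A,\epsilon)$ multiplied by $\prod_{i,j}[A_{ij}-\epsilon_{ij}]!$.

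One marked entry has generating function $(1+z)/(1-z)$. When it is weighted by its valuation, the generating function is, in degrees at most $n$,
\[(1+z)\sum_bv([b]!)z^b=\frac{1+z}{1-z}\sum_kv([k])z^k.\]
Put $z=x_iy_j$ and sum over the position of the weighted entry.
\end{proof}

\begin{proposition}\label{prop:ext}
Let $\mu<\lambda$. Then $\Hom^\bullet(\Delta(\mu),\Delta(\lambda))$ has homology of finite length, and its Euler characteristic is
\[\sum_{k=1}^nv([k])\sum_{\rho\colon\mathrm{strict}}2^{\ell(\rho)}\,b^k_{\lambda\rho}\,b^k_{\mu\rho}.\]
\end{proposition}
\begin{proof}
The matrices with entries in $\cJ$ form a subcomplex. By Lemma~\ref{lem:duality} it is dual to $\Hom^\bullet(\Delta(\lambda),\Delta(\mu))$, so it is acyclic by Theorem~\ref{thm:weights}(3). The terms of the quotient have finite length. By Lemmas~\ref{lem:euler} and~\ref{lem:stable}, its Euler characteristic is the coefficient of $P_\lambda(x)P_\mu(y)$ in $\Omega\sum_kv([k])\pw_k(x)\pw_k(y)$. Now use \eqref{eq:cauchy} and Lemma~\ref{lem:bars}.
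\end{proof}

\subsection{The Jantzen filtration}

Write $F^\circ=\Hom_\cO(F^*,\cO)$. Fix a strict partition $\lambda$ and put $\nabla(\lambda)=\Delta(\lambda)^\circ$. The complex $\Hom^\bullet(\Delta(\mu),\nabla(\lambda))$ is dual to $\Delta(\lambda)^*\otimes\Delta(\mu)$, so it is acyclic for $\mu\ne\lambda$. For $\mu=\lambda$ its homology is the dual of $\Gamma_\lambda$, by \eqref{eq:top} and Proposition~\ref{prop:gamma}(2). Since $\Gamma_\lambda$ is a Frobenius superalgebra, this dual is free on one homogeneous generator. Such a generator is a chain map
\[\phi\colon\Delta(\lambda)\to\nabla(\lambda)\]
which becomes a quasi-isomorphism under $\Hom^\bullet(\Delta(\lambda),-)$. It is unique up to homotopy and a unit of $\Gamma_\lambda$.

Let $\tau_i$ be the torsion submodule of $H_i\Delta(\lambda)$, and put $V=V_\lambda=H_0\Delta(\lambda)/\tau_0$. Then $H_0\nabla(\lambda)=V^\circ$, and $\phi$ induces a map $V\to V^\circ$. Let $\bar V^j$ be the image of $\phi^{-1}(\pi^jV^\circ)$ in $\bar V=V/\pi V$. The weight space $V(\lambda)$ generates $V$, and $\phi$ is bijective on it. So $\bar V^1$ is the largest submodule of $\bar V$ whose weight space at $\lambda$ is zero.

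\begin{theorem}\label{thm:sum}
Assume \textup{(H)}, and put
\[J_\lambda=-\sum_{k=1}^nv([k])\sum_{\rho\colon\mathrm{strict}}2^{\ell(\rho)}\,b^k_{\lambda\rho}\sum_{\mu<\lambda}b^k_{\mu\rho}P_\mu.\]
Then $\ch V=Q_\lambda$, and
\[\sum_{j>0}\ch\bar V^j=J_\lambda+2\sum_{i\ge0}(-1)^i\ch\tau_i.\]
If $\qqn k\in\cO^\times$ for $1\le k\le\lambda_2$, then $\tau_i(1^n)=0$ for all $i$. A simple module over $\FF$ which satisfies the assumption of Theorem~\ref{thm:columns} occurs in no $\tau_i$.
\end{theorem}
\begin{proof}
Let $C$ be the cone of $\phi$, after a parity shift if necessary. The complex $\Hom^\bullet(\Delta(\mu),C)$ is acyclic for $\mu\ge\lambda$. For $\mu<\lambda$ it is quasi-isomorphic to $\Hom^\bullet(\Delta(\mu),\Delta(\lambda))[1]$. By Proposition~\ref{prop:ext} all these complexes have torsion homology. The $\Delta(\mu)$ generate every $M_\kappa$, so $C$ has torsion homology too. By Lemma~\ref{lem:euler}, the coefficient of $P_\mu$ in $\ch C$ is the Euler characteristic of $\Hom^\bullet(\Delta(\mu),C)$. Hence $\ch C=J_\lambda$.

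The complex $\nabla(\lambda)$ lies in degrees $\le0$. Since $C$ has torsion homology, it follows that $H_i\Delta(\lambda)=\tau_i$ for $i>0$, that $V\to V^\circ$ is injective, and that $\ch V=Q_\lambda$. By the universal coefficient theorem, $H_{-i-1}\nabla(\lambda)$ has the same character as $\tau_i$ for $i\ge0$. The long exact sequence now gives
\[\ch C=\ch(V^\circ/\phi V)-2\sum_{i\ge0}(-1)^i\ch\tau_i.\]
Taking elementary divisors on each weight space, we have $\ch(V^\circ/\phi V)=\sum_{j>0}\ch\bar V^j$. This proves the formula.

The statement on $\tau_i(1^n)$ follows from Theorem~\ref{thm:rows}. Every composition factor of $\tau_i$ occurs in the kernel of $\pi$ on $\tau_i$, which is a quotient of $H_{i+1}(\Delta(\lambda)\otimes\FF)$. So the last statement follows from Theorem~\ref{thm:columns}.
\end{proof}

\subsection{Spin representations of the symmetric groups}

Finally let $\cO=\ZZ_p$ with $p$ odd, and let $q=a=1$. Then $H^c_n$ is the Sergeev superalgebra. For strict $\mu$ put $S(\mu)=V_\mu(1^n)$. Since $\ch V_\mu=Q_\mu$, this is a lattice in a multiple of the irreducible supermodule labelled by $\mu$.

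For a supermodule $N$ of finite length, let $[N]$ be its Brauer character restricted to the $p$-regular elements of $\fS_n$. This determines the composition factors of $N$, because every even split conjugacy class of the Sergeev group meets $\pm\fS_n$; see \cite{BK02,WW}. Put $\zeta_\mu=2^{-\ell(\mu)}[S(\mu)/pS(\mu)]$.

\begin{corollary}\label{cor:spin}
For a strict partition $\lambda$, the Jantzen filtration $\bar S(\lambda)^j=\bar V^j(1^n)$ satisfies
\[\sum_{j>0}[\bar S(\lambda)^j]=\sum_{k,\rho}v_p(k)\,2^{\ell(\rho)}\,b^k_{\lambda\rho}\,\sigma_{k,\rho}+2\sum_{i\ge0}(-1)^i[\tau_i(1^n)].\]
Here $\rho$ and $\mu$ run over strict partitions, and
\[\sigma_{k,\rho}=\begin{cases}
\sum_{\mu\ge\lambda}b^k_{\mu\rho}\zeta_\mu&\text{if $k$ is even and }\rho\cup(k/2,k/2)<\lambda,\\
-\sum_{\mu<\lambda}b^k_{\mu\rho}\zeta_\mu&\text{otherwise.}
\end{cases}\]
The correction term is zero if $\lambda_2<p$.
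\end{corollary}
\begin{proof}
The basis elements without dots span a copy of the classical Schur algebra, up to Morita equivalence. For a module $F$ over that algebra, $[F(1^n)]$ is the class function with Frobenius characteristic $\ch F$, restricted to the $p$-regular classes. Indeed, this is true for the Weyl modules, which span the Grothendieck group. Apply this linear map to Theorem~\ref{thm:sum}. It sends $P_\mu$ to $\zeta_\mu$ for strict $\mu$, and it kills $\pw_kP_\rho$ when $p$ divides $k$. By Lemma~\ref{lem:bars} we may therefore replace $-\sum_{\mu<\lambda}$ by $\sum_{\mu\ge\lambda}$ for any pair $(k,\rho)$. The choice in the statement avoids the only possible non-strict term.
\end{proof}

\begin{example}
Let $p=3$ and $\lambda=(5,1)$, so there is no correction term. The pairs $(k,\rho)$ which contribute are $(3,(2,1))$ and $(6,\varnothing)$, with $b^k_{\lambda\rho}=1$ and $-2$ respectively. We obtain
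\[\sum_{j>0}[\bar S(\lambda)^j]=4(\zeta_{(4,2)}-\zeta_{(3,2,1)})-2(\zeta_{(6)}-2\zeta_{(5,1)}).\]
At the identity this is $4(80-16)-2(32-128)=448$. So the Gram determinant of $S(\lambda)$, a lattice of rank $256$, has $3$-adic valuation $448$.
\end{example}

\begin{example}
Let $\lambda=(p+1,p,p-1)$ and $\mu=(p,p,p)$. The only partition smaller than $\lambda$ which dominates $\mu$ is $\mu$ itself, so $x^\mu$ and $P_\mu$ have the same coefficient in $J_\lambda$. By Lemma~\ref{lem:bars}, only $k=2p$ and $\rho=(p)$ contribute, and \eqref{eq:straighten} gives $b^{2p}_{\lambda\rho}=b^{2p}_{\mu\rho}=-2$. The coefficient is thus $-8$. Since $\sum_j\ch\bar V^j$ has non-negative coefficients, $\tau_i(\mu)\ne0$ for some even $i$. Hence the Specht complex of a strict partition need not be a resolution modulo $p$. This completes the proof of Theorem~\ref{thm:B}.
\end{example}

\end{document}
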